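\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rel}[1]{\mathrel{#1}}

\title{Dualizable algebras in congruence modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the finite algebras in congruence modular varieties which admit a natural duality. Such an algebra is dualizable if and only if it has a cube term and the finite members of its quasi-variety are closed under one construction involving the commutator. The second condition can be replaced by the requirement that natural extensions coincide with profinite completions. Whenever a duality exists, finitely many relations suffice. In residually small varieties, we show that dualizability is decidable and implies strong dualizability. Lastly, two algebras with twelve elements show that the Kearnes--Szendrei conjecture on split centralizers is false, and that a dualizable Mal'cev algebra need not be strongly dualizable.
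\end{abstract}

\maketitle

\section{Introduction}

Stone duality, Priestley duality and the Keimel--Werner duality for quasi-primal algebras \cite{KW} all recover an algebra from its homomorphisms into a fixed finite algebra $\bL$. The theory of natural dualities \cite{DW,CD} asks for which $\bL$ this can be done throughout the quasi-variety $\A=\mathbb{ISP}(\bL)$. These algebras are called \emph{dualizable}. Kurz, Poiger and Teheux \cite{KPT} derived the duality for a semi-primal lattice-expansion from its restriction to finite algebras, described the corresponding profinite algebras, and asked whether such methods reach further, for instance to hemi-primal algebras. Here we determine when a natural duality exists under the sole assumption that $\bL$ generates a congruence modular variety. Both of their themes reappear. The duality can always be lifted from the finite level, and its existence can be read off from profinite completions.

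In the congruence distributive case, the answer has been known since 1995. By results of Davey and Werner \cite{DW} and of Davey, Heindorf and McKenzie \cite{DHM}, dualizability is then equivalent to the existence of a near unanimity term. In the modular case, which includes groups, rings and modules, Moore \cite{Moore} proved that a dualizable algebra has a \emph{cube term}. The converse fails, for example for non-abelian nilpotent groups \cite{QS} and, as observed by Idziak, for the symmetric group $S_3$ with all constants. Complete answers were obtained for commutative rings with unit \cite{CISSW}, groups \cite{QS,Nick,KS16} and abelian algebras \cite{Gil,BGS}, and Bentz and Mayr \cite{BM} found an obstruction among nilpotent algebras. The broadest positive result is due to Kearnes and Szendrei \cite{KS16} (see also \cite{KMS}). They asked which condition has to be added to the cube term, and proved that their \emph{split centralizer condition} is sufficient. This condition forces the variety to be residually small, and they conjectured that it is necessary in that case. Outside the residually small case it is not necessary, by an example in \cite{BM}.

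We identify the missing condition, with no assumption on residual size. It requires that, for all congruences $\alpha$ and $\beta$ of a finite algebra in $\A$, the algebra
\[
\big\{\big(x,\;y/[\alpha,\beta],\;z\big)\mid x\rel\alpha y\rel\beta z\big\}
\]
belongs to $\A$ again. We call this the \emph{zigzag condition}. Our main result is that $\bL$ is dualizable if and only if it has a cube term and satisfies the zigzag condition (see Theorem \ref{thm:main}). In this case, relations of computably bounded arity yield the duality. This is in contrast to arbitrary finite algebras, where infinitely many relations may be needed \cite{Pit}. The link between dualities and commutators is a property resembling J\'onsson's Lemma: every homomorphism from a member of $\A$ onto a finite algebra factors through a finite member of $\A$.

In a residually small variety, the zigzag condition only needs to be checked on subalgebras of $\bL$. This makes dualizability decidable there, and we show that every dualizable algebra in such a variety gives rise to a dual equivalence (see Theorem \ref{thm:rs}). The resulting criterion is strictly weaker than the split centralizer condition, so the conjecture of \cite{KS16} fails as stated (see Proposition \ref{prop:KS}).

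We proceed as follows. Section \ref{sec:prelim} collects the background and states the main theorem. Section \ref{sec:nec} shows that the zigzag condition is necessary and Section \ref{sec:suf} shows that it is sufficient. Section \ref{sec:rs} treats residually small varieties and contains the two examples. Section \ref{sec:concl} lists what remains open.

\section{Dualizability and the zigzag condition}\label{sec:prelim}

Let $\bL$ be a finite non-trivial algebra of arbitrary signature. We write $\A=\mathbb{ISP}(\bL)$ and $\V=\mathbb{HSP}(\bL)$. The variety $\V$ is locally finite, and the number of its members of size $n$, up to isomorphism, is bounded by a computable function of $n$ and $|L|$. The \emph{index} of a congruence is its number of classes.

\subsection{Natural dualities}

For $\alg A\in\A$, let $\D(\alg A)$ be the compact space of homomorphisms $\alg A\to\bL$, with the topology of $L^A$. An \emph{evaluation} is a map $\D(\alg A)\to L$ of the form $h\mapsto h(a)$. An \emph{alter ego} of $\bL$ is a discrete structure on $L$ consisting of finitary relations and partial operations compatible with $\bL$. It \emph{yields a duality} if, for all $\alg A\in\A$, every continuous structure-preserving map $\D(\alg A)\to L$ is an evaluation. If there is such an alter ego, $\bL$ is \emph{dualizable}.

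A map $\D(\alg A)\to L$ is \emph{$k$-local} if it agrees with some evaluation on each set of at most $k$ homomorphisms. Equivalently, it preserves all compatible relations of arity at most $k$. We call $\bL$ \emph{$k$-dualizable} if these relations yield a duality. The first of the following facts is immediate, and the second is the Duality Compactness Theorem of Willard and Z\'adori \cite[2.2.11]{CD}.

\begin{enumerate}[(D1)]
\item If $\bL$ is dualizable, then every continuous map $\D(\alg A)\to L$ which is $k$-local for all $k$ is an evaluation.
\item If every $k$-local map $\D(\alg A)\to L$ with $\alg A\in\A$ finite is an evaluation, then $\bL$ is $k$-dualizable.
\end{enumerate}

A duality is \emph{strong} if every closed substructure $X$ of a non-zero power of the alter ego is term-closed, that is, an intersection of equalizers of term functions. Strong dualities are dual equivalences \cite[Chapter 3]{CD}. The term closure of $X$ can be identified with $\D(\alg A)$, where $\alg A\leq\bL^X$ is generated by the coordinate functions. This leads to the following reformulation.

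Given $X\subseteq\D(\alg A)$, call a congruence of $\alg A$ \emph{$k$-controlled} if it contains the intersection of the kernels of at most $k$ members of $X$ (possibly none). A homomorphism is $k$-controlled if its kernel is. We say that $X$ is \emph{$k$-closed} if it is topologically closed, separates the points of $\alg A$, and contains all $k$-controlled members of $\D(\alg A)$.

\begin{enumerate}[(D1)]
\setcounter{enumi}{2}
\item If $\bL$ is $k$-dualizable and no $\D(\alg A)$ has a proper $k$-closed subset, then the compatible relations and partial operations of arity at most $k$ yield a strong duality. If some $\D(\alg A)$ has a proper subset which is $k$-closed for all $k$, then no alter ego yields a strong duality.
\end{enumerate}

A \emph{$k$-cube term} is a term $t$ satisfying $k$ identities $t(u_{i1},\dots,u_{in})\approx y$, where all $u_{ij}\in\{x,y\}$ and every column of $(u_{ij})$ contains an $x$. Mal'cev terms and near unanimity terms are examples. A subuniverse of $\bL^n$ is \emph{critical} if it is meet-irreducible among the subuniverses of $\bL^n$ and is not a product of two of its projections. It has the \emph{parallelogram property} if, for every partition of the coordinates into two parts, it contains $(x',y')$ whenever it contains $(x,y)$, $(x,y')$ and $(x',y)$.

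\begin{proposition}\label{prop:cube}\leavevmode
\begin{enumerate}[(i)]
\item \cite{BIMMVW} If $\bL$ has a cube term, then $\V$ is congruence modular.
\item \cite{Moore} If $\bL$ is dualizable and $\V$ omits the tame congruence types $\mathbf 1$ and $\mathbf 5$ (for instance, if $\V$ is congruence modular), then $\bL$ has a cube term.
\item \cite[Theorems 3.5 and 3.6]{KS12} If $\bL$ has a $k$-cube term, then its critical relations of arity at least $k$ have the parallelogram property.
\end{enumerate}
\end{proposition}

\subsection{The modular commutator}

The following hypothesis is in force from here on.

\begin{assumption}\label{assumption}
\textbf{The variety $\V$ is congruence modular.}
\end{assumption}

For a homomorphism $f$ and a congruence $\alpha$ of its domain, $f\alpha$ denotes the congruence of the image of $f$ generated by the image of $\alpha$. We use these standard facts about algebras in $\V$, all from \cite{FM}.

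\begin{enumerate}[(M1)]
\item The commutator is symmetric, distributes over joins and satisfies $[\alpha,\beta]\leq\alpha\wedge\beta$ and $f^{-1}[f\alpha,f\beta]=[\alpha,\beta]\vee\ker f$. A homomorphism mapping $\alpha$ into $\alpha'$ and $\beta$ into $\beta'$ maps $[\alpha,\beta]$ into $[\alpha',\beta']$.
\item (Shifting Lemma.) Let $h$ be a homomorphism defined on a subalgebra of $\alg B\times\alg C$ which contains $\{x,y\}\times\{z,z'\}$. If $h(x,z)=h(y,z)$, then $h(x,z')=h(y,z')$.
\item There is a term $d$ such that $d(x,x,y)=y$, and $d(x,y,y)\rel{[\alpha,\alpha]}x$ whenever $x\rel\alpha y$. If $\zeta$ is abelian, that is $[\zeta,\zeta]=0$, then $d$ is a homomorphism on the algebra of $\zeta$-related triples. Each $\zeta$-class, with any choice of zero, is then an abelian group in which $d(x,y,z)=x-y+z$.
\item Let $M(\alpha,\beta)$ be the algebra generated by the matrices $\left(\begin{smallmatrix}x&y\\x&y\end{smallmatrix}\right)$ with $x\rel\alpha y$ and $\left(\begin{smallmatrix}y&y\\z&z\end{smallmatrix}\right)$ with $y\rel\beta z$. If two of its members agree modulo $[\alpha,\beta]$ in three entries, then they do so in the fourth. (Apply \cite[Theorem 4.9]{FM} in the quotient by $[\alpha,\beta]$.)
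\end{enumerate}

All meet-irreducible congruences $\theta$ in this paper are proper and of finite index, so they have a unique upper cover $\theta^+$. We say that $\theta^+/\theta$ is abelian if $[\theta^+,\theta^+]\leq\theta$.

\begin{lemma}\label{lem:mi}
Let $\theta$ be meet-irreducible and let $\kappa,\kappa'\nleq\theta$.
\begin{enumerate}[(i)]
\item If $\kappa\wedge\kappa'\leq\theta$, then $\theta^+/\theta$ is abelian.
\item If $\theta^+/\theta$ is abelian and $a\rel{\theta^+}a'$, then there is some $b$ with $a\rel\kappa b\rel\theta a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we have $[\theta^+,\theta^+]\leq[\theta\vee\kappa,\theta\vee\kappa']\leq\theta\vee(\kappa\wedge\kappa')=\theta$. For (ii), put $\alpha=\kappa\wedge\theta^+$. Then $\alpha\vee\theta=\theta^+$ by modularity, and $[\alpha,\alpha]\leq\theta$. If $x\rel\alpha y\rel\theta z$, then $x\rel\theta d(x,y,z)\rel\alpha z$. So $\alpha$ and $\theta$ permute, and $\theta^+=\alpha\circ\theta$.
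\end{proof}

The next lemma will allow us to describe homomorphisms in several variables by a bounded amount of data.

\begin{lemma}\label{lem:factor}
Let $\gamma$ be a congruence of index $s$ on $\alg A\in\V$. Let $\alg R\leq\alg A^m$ contain the diagonal and be a union of products of $\gamma$-classes. For every homomorphism $h\colon\alg R\to\bL$, there is a congruence $\kappa\leq\gamma$ of index at most $s|L|^m$ such that $h(x_1,\dots,x_m)$ only depends on the $\kappa$-classes of $x_1,\dots,x_m$.
\end{lemma}

\begin{proof}
Let $x\rel{\kappa_i}y$ mean that $x\rel\gamma y$ and that, for some tuple in $R$ with $i$-th entry $x$, replacing this entry by $y$ does not change the value of $h$. This relation is reflexive, symmetric and compatible. By (M2) we may replace `some' by `every', so it is also transitive and divides each $\gamma$-class into at most $|L|$ classes. Take $\kappa=\kappa_1\wedge\dots\wedge\kappa_m$.
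\end{proof}

\subsection{The main theorem}

\begin{definition}\label{def:zigzag}
For congruences $\alpha,\beta$ of an algebra $\alg B$, let $\alg Z(\alpha,\beta)\leq\alg B^3$ consist of all $(x,y,z)$ with $x\rel\alpha y\rel\beta z$. Let $\alg G(\alpha,\beta)$ be its image in $\alg B\times\alg B/[\alpha,\beta]\times\alg B$. We say that $\bL$ satisfies the \emph{zigzag condition} if $\alg G(\alpha,\beta)\in\A$ for all congruences $\alpha,\beta$ of every finite $\alg B\in\A$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\bL$ be a finite algebra in a congruence modular variety. The following conditions are equivalent.
\begin{enumerate}
\item $\bL$ is dualizable.
\item $\bL$ is $k$-dualizable for some $k$.
\item $\bL$ has a cube term and satisfies the zigzag condition.
\item $\bL$ has a cube term, and every homomorphism from a member of $\A$ onto a finite algebra factors through a finite member of $\A$.
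\end{enumerate}
If they hold and $\bL$ has a $k_0$-cube term, then in (2) one can take $k$ to be a computable function of $|L|$ and $k_0$.
\end{theorem}

The proof occupies the next two sections. By Proposition \ref{prop:cube}, the theorem also settles dualizability in all varieties omitting types $\mathbf 1$ and $\mathbf 5$.

\begin{remark}
If $\V$ is congruence distributive, then $[\alpha,\beta]=\alpha\wedge\beta$ and the outer coordinates embed $\alg G(\alpha,\beta)$ into $\alg B^2$. If $\bL$ is abelian, then $\alg G(\alpha,\beta)\leq\alg B^3$. In both cases the zigzag condition holds automatically, and we recover the dualizability theorems for near unanimity algebras and for abelian algebras. It also holds whenever $\A=\V$. \hfill$\blacksquare$
\end{remark}

\begin{remark}
The \emph{natural extension} of $\alg A\in\A$ is isomorphic to the limit of those finite quotients of $\alg A$ which lie in $\A$ \cite{DGHP}. The factorization property in (4) says that these quotients are cofinal among all finite quotients. In other words, the natural extension is the profinite completion of $\alg A$ in $\V$. \hfill$\blacksquare$
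\end{remark}

\section{From dualities to the zigzag condition}\label{sec:nec}

In this section we prove that the zigzag condition is necessary. We give each $\alg A\in\A$ the coarsest topology for which all homomorphisms $\alg A\to\bL$ are continuous. The classes of the kernels of homomorphisms $\alg A\to\bL^n$ form a basis. We say that \emph{finite quotients are continuous} if every homomorphism from a member of $\A$ onto a finite discrete algebra is continuous.

\subsection{Continuity of finite quotients}

The first step is a ghost element argument in the sense of \cite[Chapter 10]{CD}.

\begin{proposition}\label{prop:cont}
If $\bL$ is dualizable, then finite quotients are continuous.
\end{proposition}

\begin{proof}
Suppose that $\varphi\colon\alg A\to\alg S$ is onto a finite algebra and is not continuous at $a$. For an ultrafilter $\mathcal U$ on $A$ and a map $f$ from $A$ to a finite set, write $f(\mathcal U)$ for the value which $f$ takes on a member of $\mathcal U$. We can choose $\mathcal U$ and $c\in A$ such that
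\begin{equation}\label{eq:ultra}
k(\mathcal U)=k(a)\ \text{ for all }k\in\D(\alg A),\qquad \varphi(\mathcal U)=\varphi(c)\neq\varphi(a).
\end{equation}
Let $\alg R\leq\alg A^2$ be the kernel of $\varphi$ and define
\[
g\colon\D(\alg R)\to L,\qquad g(h)=\lim_{x\to\,\mathcal U}h(x,c).
\]
This map is $n$-local for every $n$. If it were the evaluation at $(x,y)\in R$, then the homomorphisms $k\circ\pi_1$ and $k\circ\pi_2$ with $k\in\D(\alg A)$ would give $(x,y)=(a,c)\notin R$. By (D1), we get a contradiction once we show that $g$ is continuous.

Consider triples $\tau=(\alg C,\psi,\bar h)$, where $\alg C\in\V$ has at most $|S||L|^2$ elements, and $\psi\colon\alg C\to\alg S$ and $\bar h\colon\ker\psi\to\bL$ are homomorphisms. There are finitely many of them up to isomorphism. Let $Y_\tau$ be the compact space of homomorphisms $q\colon\alg A\to\alg C$ with $\psi q=\varphi$. By Lemma \ref{lem:factor}, the maps $q\mapsto\bar h\circ(q\times q)$ combine to a continuous surjection $\coprod_\tau Y_\tau\to\D(\alg R)$. This is a quotient map, since both spaces are compact Hausdorff. So it suffices to show that
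\[
q\mapsto g\big(\bar h\circ(q\times q)\big)=\bar h\big(q(\mathcal U),q(c)\big)
\]
is continuous on $Y_\tau$.

Let $q,q'\in Y_\tau$ agree at $a$ and at $c$. The maps $x\mapsto\bar h(q'x,qx)$ and $x\mapsto\bar h(qx,qx)$ are members of $\D(\alg A)$ which agree at $a$. By \eqref{eq:ultra},
\[
\bar h\big(q'(\mathcal U),q(\mathcal U)\big)=\bar h\big(q(\mathcal U),q(\mathcal U)\big).
\]
The elements $q(\mathcal U)$, $q'(\mathcal U)$ and $q(c)=q'(c)$ lie in one class of $\ker\psi$. Thus (M2) gives $\bar h(q'(\mathcal U),q'(c))=\bar h(q(\mathcal U),q(c))$, as required.
\end{proof}

\subsection{Infinite zigzags}

We now apply continuity to an algebra of infinite zigzags. The homomorphism $\Phi$ below imitates composition in the groupoid-like structures associated with commuting congruences (see \cite{JP}).

\begin{proposition}\label{prop:zigzag}
If finite quotients are continuous, then $\bL$ satisfies the zigzag condition.
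\end{proposition}

\begin{proof}
Let $\alpha,\beta$ be congruences of a finite $\alg B\in\A$. Put $\alg Z=\alg Z(\alpha,\beta)$, with projection kernels $\eta_1,\eta_2,\eta_3$. The middle projection is onto and maps $\eta_1$ onto $\alpha$ and $\eta_3$ onto $\beta$. By (M1) and modularity, the kernel of $\alg Z\to\alg G(\alpha,\beta)$ is
\[
\eta_1\wedge\eta_3\wedge\big([\eta_1,\eta_3]\vee\eta_2\big)=[\eta_1,\eta_3].
\]
We have to separate the points of $\alg G(\alpha,\beta)$ by homomorphisms into members of $\A$. The outer projections leave only pairs $(x,b,z),(x,b',z)$ with $(b,b')\in(\alpha\wedge\beta)\setminus[\alpha,\beta]$. By (M2), it suffices to find a homomorphism $\alg Z\to\bL^n$ which collapses $[\eta_1,\eta_3]$ and separates $(b,b,b)$ from $(b,b',b)$.

For $u\geq1$, define $s_u\colon\alg Z\to\alg B^\omega$ by
\[
s_u(x,y,z)=(x,\dots,x,y,z,z,\dots),
\]
with $y$ in position $2u$, counting from $0$. Let $\alg P\in\A$ be generated by the images of all $s_u$. We claim that there is a homomorphism
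\[
\Phi\colon\alg P\to\alg B/[\alpha,\beta]\quad\text{with}\quad\Phi\big(s_u(x,y,z)\big)=y/[\alpha,\beta]\ \text{ for all }u.
\]
Extend each generator $p=s_u(x,y,z)$ to the array $(p_{ij})$, indexed by $i,j\geq0$ with $i\leq j+1$, given by
\[
p_{ij}=\begin{cases}x&\text{if }j<u,\\ y&\text{if }i\leq u\leq j,\\ z&\text{if }u<i.\end{cases}
\]
Then $p=(p_{00},p_{10},p_{11},p_{21},p_{22},\dots)$. For $i<j$, the submatrix in rows $i,i+1$ and columns $j-1,j$ is one of the generators of $M(\alpha,\beta)$. Indeed, its rows can only differ if $i=u$, and its columns can only differ if $j=u$. Hence, in the algebra generated by these arrays, all such submatrices lie in $M(\alpha,\beta)$, and row $0$ is always eventually constant. By (M4) and induction on $j-i$, every array in this algebra is determined modulo $[\alpha,\beta]$ by its underlying sequence in $\alg P$. The eventual value of row $0$ therefore defines $\Phi$.

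Since $\Phi$ is continuous at the constant sequence $\bar b=s_u(b,b,b)$, there is a homomorphism $H\colon\alg P\to\bL^n$ such that $H(p)=H(\bar b)$ implies $\Phi(p)=\Phi(\bar b)$. So $H\circ s_u$ separates $(b,b,b)$ from $(b,b',b)$ for every $u$.

Let $\lambda_i$ and $\rho_i$ be the congruences of $\alg P$ of agreement in all positions greater than $i$ and smaller than $i$, respectively. The congruences $H\lambda_i$ form an increasing chain on a finite algebra, so $H\lambda_{2u}=H\lambda_{2u-1}$ for some $u$. Since $\lambda_{2u-1}\wedge\rho_{2u}=0$, we get
\[
[H\lambda_{2u},H\rho_{2u}]=[H\lambda_{2u-1},H\rho_{2u}]=0.
\]
As $s_u$ maps $\eta_3$ into $\lambda_{2u}$ and $\eta_1$ into $\rho_{2u}$, the homomorphism $H\circ s_u$ collapses $[\eta_1,\eta_3]$.
\end{proof}

\section{From the zigzag condition to dualities}\label{sec:suf}

In this section we prove the converse by way of a uniform version of the factorization property.

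\begin{definition}
We say that $\bL$ has \emph{bounded factorizations} if for every $s$ there is a number $N(s)$ such that every congruence of index at most $s$ on a finite $\alg A\in\A$ contains the kernel of a homomorphism $\alg A\to\bL^{N(s)}$.
\end{definition}

The argument has three parts. First, we show that the zigzag condition produces homomorphisms into $\bL$ which detect changes in many coordinates at once. Next, we use such homomorphisms to replace many coordinates by few, which gives bounded factorizations. The cube term only enters in the last part.

\subsection{Homomorphisms which detect many coordinates}

\begin{lemma}\label{lem:key}
Suppose that $\bL$ satisfies the zigzag condition. Let $\alg E\leq\bL^m$ and let $\theta$ be a meet-irreducible congruence of $\alg E$ of index at most $s$, with $\theta^+/\theta$ abelian. Let $T\subseteq\{1,\dots,m\}$, let $r\geq 1$ and let $a$ and $b_t$ $(t\in T)$ be elements of $E$ such that
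\begin{enumerate}[(a)]
\item $b_t$ differs from $a$ only in coordinate $t$, and $(a,b_t)\in\theta^+\setminus\theta$,
\item every $k\in\D(\alg E)$ satisfies $k(b_t)\neq k(a)$ for fewer than $r$ indices $t\in T$.
\end{enumerate}
Then $|T|$ is bounded by a computable function of $|L|$, $s$ and $r$.
\end{lemma}

\begin{proof}
We assume that $T$ is large enough for the applications of Ramsey's theorem in Step 2, and derive a contradiction. For an $r$-element set $K\subseteq T$, listed in increasing order, define
\[
\sigma_K\colon\alg E\to\alg E/\theta^+\times\bL^r,\qquad x\mapsto(x/\theta^+,\,x|_K),
\]
and let $\gamma_K=\ker\sigma_K$. We write a $(2r+1)$-element subset of $T$ as $\tau=(K,t,K')$, where $K<t<K'$ and $|K|=|K'|=r$.

\smallskip
\emph{Step 1. For every $\tau=(K,t,K')$ there is a homomorphism $h\colon\alg Z(\gamma_K,\gamma_{K'})\to\bL$ such that}
\begin{enumerate}[(i)]
\item $h(a,b_t,a)\neq h(a,a,a)$,
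\item \emph{$h(x,y,z)$ does not depend on the coordinates of $x,y,z$ in $K\cup K'$,}
\item \emph{there is an abelian congruence $\zeta$ on the image of $h$ with $h(x,y,z)\rel\zeta h(x,y',z)$ whenever both sides are defined.}
\end{enumerate}

Let $p$ be the projection of $\alg E$ which deletes the coordinates in $K\cup K'$. Put $\alpha=p\gamma_K$, $\beta=p\gamma_{K'}$ and $\gamma=\gamma_K\wedge\gamma_{K'}$. Since $\gamma\wedge\ker p=0$, modularity and (M1) give
\[
\gamma\wedge p^{-1}[\alpha,\beta]=\gamma\wedge\big([\gamma_K,\gamma_{K'}]\vee\ker p\big)=[\gamma_K,\gamma_{K'}]\leq[\theta^+,\theta^+]\leq\theta.
\]
As $(a,b_t)\in\gamma\setminus\theta$, we conclude that $(pa,pb_t)\notin[\alpha,\beta]$. By the zigzag condition for $p(\alg E)$, some homomorphism $\alg G(\alpha,\beta)\to\bL$ separates the images of $(a,a,a)$ and $(a,b_t,a)$. Let $h$ be its composite with the map $\alg Z(\gamma_K,\gamma_{K'})\to\alg G(\alpha,\beta)$ induced by $p$. Then (i) and (ii) hold.

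For (iii), let $\lambda$ be the kernel of $(x,y,z)\mapsto(x,z)$. The homomorphism $(x,y,z)\mapsto py$ maps $\lambda$ into $\alpha\wedge\beta$, and hence $[\lambda,\lambda]$ into $[\alpha,\beta]$. So $[\lambda,\lambda]\leq\ker h$, and we take $\zeta=h\lambda$.

\smallskip
\emph{Step 2. We make these homomorphisms uniform in $\tau$.}

By Lemma \ref{lem:factor}, there is a surjective homomorphism $q_\tau\colon\alg E\to\alg C$ with $\ker q_\tau\leq\gamma$ and $|C|\leq s|L|^{2r+3}$ such that
\[
h(x,y,z)=\bar h(q_\tau x,q_\tau y,q_\tau z).
\]
Here $\sigma_K=\sigma q_\tau$ and $\sigma_{K'}=\sigma'q_\tau$ for homomorphisms $\sigma,\sigma'$ defined on $\alg C$, and $\bar h$ is a homomorphism $\alg Z(\ker\sigma,\ker\sigma')\to\bL$. We take $\alg C$ from a fixed set of representatives of isomorphism types, and color $\tau$ by the data
\[
\alg C,\quad\sigma,\quad\sigma',\quad\bar h,\quad\zeta,\quad q_\tau(a),\quad\big(q_\tau(b_u)\big)_{u\in\tau},
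\]
with the last tuple in increasing order of $u$. The number of colors is computably bounded. By Ramsey's theorem, we may shrink $T$ so that these data are the same for all $\tau$.

A second application of Ramsey's theorem, to $(2r+2)$-element subsets, ensures that for $u\in T\setminus\tau$ the element $q_\tau(b_u)$ only depends on the position of $u$ relative to $\tau$. We may assume that at least $5r+2$ indices remain. Write $\bar a=q_\tau(a)$, $e=q_\tau(b_t)$ and
\[
q_\tau(b_u)=\begin{cases}e_0&\text{if }u<K,\\ e_1&\text{if }K<u<t,\\ e_2&\text{if }t<u<K',\\ e_3&\text{if }K'<u.\end{cases}
\]
These six elements have the same image under $\sigma$ and the same image under $\sigma'$, so $\bar h$ is defined on all triples of them. Call $e_i$ \emph{invisible} in one of the three arguments if substituting it there in $(\bar a,\bar a,\bar a)$ does not change the value of $\bar h$. By (M2), it can then be replaced by $\bar a$ in that argument of any triple.

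\smallskip
\emph{Step 3. Both $e_1$ and $e_2$ are invisible in the middle argument.}

In $T$, choose $K_1<t_1<K_2<J<K_3<t_3<K_4$, where $J$ and the $K_i$ have $r$ elements. Let $t_2\in\{t_1,t_3\}$, and put
\[
k(x)=\bar h\big(q_{(K_1,t_1,K_2)}(x),\;q_{(K_1,t_2,K_4)}(x),\;q_{(K_3,t_3,K_4)}(x)\big).
\]
The first two arguments have image $\sigma_{K_1}(x)$ under $\sigma$, and the last two have image $\sigma_{K_4}(x)$ under $\sigma'$. So $k$ is a well-defined member of $\D(\alg E)$. By (b), each of $K_1$, $K_4$ and $J$ contains an index $u$ with $k(b_u)=k(a)=\bar h(\bar a,\bar a,\bar a)$.

For $u\in K_1$, the first two arguments of $k(b_u)$ are the same element $f$, and (ii) gives
\[
k(b_u)=\bar h(f,f,e_0)=\bar h(\bar a,\bar a,e_0).
\]
Thus $e_0$ is invisible in the third argument. In the same way, $k(b_u)=\bar h(e_3,\bar a,\bar a)$ for $u\in K_4$, so $e_3$ is invisible in the first argument. For $u\in J$ we now get
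\[
k(b_u)=\bar h(e_3,e_i,e_0)=\bar h(\bar a,e_i,\bar a),
\]
where $i=2$ if $t_2=t_1$ and $i=1$ if $t_2=t_3$. The two choices of $t_2$ prove the assertion.

\smallskip
\emph{Step 4. We obtain a contradiction to (b).}

In $T$, choose $K<u_0<u_1<\dots<u_{2r}<K'$. Put $q_i=q_{(K,u_i,K')}$ and
\[
k_i(x)=\bar h(q_0x,\,q_ix,\,q_0x).
\]
These members of $\D(\alg E)$ agree at $a$, and by (iii) they are pointwise $\zeta$-related. Let $1\leq j\leq2r$. By Step 3, we have $k_i(b_{u_j})=\bar h(e_2,\bar a,e_2)$ for all $i\neq j$. By (i) and (M2), the element $k_j(b_{u_j})=\bar h(e_2,e,e_2)$ is different from this common value.

By repeated use of $d$, the pointwise sum
\[
k=k_0+\sum_{i=1}^{2r}(k_i-k_0),
\]
formed in the $\zeta$-classes, is a member of $\D(\alg E)$. It satisfies $k(a)=k_0(a)$ and $k(b_{u_j})=k_j(b_{u_j})\neq k_0(b_{u_j})$ for $1\leq j\leq2r$. So each of these $2r$ elements $b_{u_j}$ is separated from $a$ by $k$ or by $k_0$. One of the two homomorphisms violates (b).
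\end{proof}

\subsection{Bounded factorizations}

\begin{proposition}\label{prop:bounded}
If $\bL$ satisfies the zigzag condition, then it has bounded factorizations, with $N(s)$ computable from $s$ and $|L|$.
\end{proposition}

\begin{proof}
Fix $s$. A congruence of index at most $s$ is a meet of at most $s^2$ meet-irreducible ones, so it suffices to treat those. A \emph{configuration of level $j$ and excess $c$} consists of an algebra $\alg E\leq\bL^m$, a meet-irreducible congruence $\theta$ of $\alg E$ of index at most $s$, a set $T\subseteq\{1,\dots,m\}$ and, for each $t\in T$, a congruence $\delta_t$ of index at most $j$ on the projection $\alg E_t=\pi_t(\alg E)$, subject to two conditions.
\begin{enumerate}[(A)]
\item If $n<m-c$, then no homomorphism $\alg E\to\bL^n$ has its kernel inside $\theta$.
\item $\delta_T\leq\theta$.
\end{enumerate}
Here, for $K\subseteq T$, the congruence $\delta_K$ relates the tuples which agree outside $K$ and are $\delta_t$-related in each coordinate $t\in K$.

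We show by induction on $j$ that $|T|<M(j,c)$ for a number $M(j,c)$ computable from $|L|,s,j,c$. This implies the proposition. Indeed, given $\theta$ on a finite $\alg A\in\A$, choose $H\colon\alg A\to\bL^m$ with $\ker H\leq\theta$ and $m$ minimal. Then $H(\alg A)$, $H\theta$, $T=\{1,\dots,m\}$ and $\delta_t=0$ form a configuration of level $|L|$ and excess $0$, so $m<M(|L|,0)$.

In every configuration, at most $c$ of the $\delta_t$ are total. This follows from (A), because the projection deleting these coordinates has its kernel inside $\delta_T$. So we can take $M(1,c)=c+1$. Now consider a configuration of level $j>1$.

\smallskip
\emph{Step 1. We normalize the configuration.}

Enlarge the $\delta_t$ until any further enlargement violates (B). Then replace $\alg E$ by the algebra of all tuples in $\prod_i\alg E_i$ which are $\delta_T$-related to a member of $E$. This does not change $\alg E/\delta_T$, so $\theta$ extends to the new algebra with the same quotient. Conditions (A) and (B) and the maximality of the $\delta_t$ are preserved.

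Let $T'$ be the set of $t\in T$ for which $\delta_t$ is not total. We may assume $|T'|\geq2$. For $t\in T'$, choose an upper cover $\delta_t^+$ of $\delta_t$. For $K\subseteq T'$, define $\omega_K$ like $\delta_K$, but using the $\delta_t^+$, and write $\omega_t=\omega_{\{t\}}$. We claim that
\begin{equation}\label{eq:omega}
\omega_t\nleq\theta\qquad\text{and}\qquad\omega_K=\bigvee_{t\in K}\omega_t.
\end{equation}
By maximality, some pair $(x,y)\notin\theta$ becomes $\delta_T$-related when $\delta_t$ is replaced by $\delta_t^+$. The tuple $x'$ which agrees with $y$ at $t$ and with $x$ elsewhere is $\delta_T$-related to $y$. So $x'\in E$ and $(x,x')\in\omega_t\setminus\theta$. In particular, $\omega_t\nleq\pi_t^{-1}\delta_t$.

Changing one coordinate at a time shows that $\delta_K\leq\bigvee_{t\in K}\omega_t\leq\omega_K$. We obtain $\delta_K$ from $\omega_K$ by intersecting with the congruences $\pi_t^{-1}\delta_t$ for $t\in K$, each of which is a lower cover of a congruence above $\omega_K$. By modularity, the interval between $\delta_K$ and $\omega_K$ has length at most $|K|$. On the other hand, joining the $\omega_t$ to $\delta_K$ one after another gives a strictly increasing chain, since $\pi_t^{-1}\delta_t$ contains $\delta_K$ and all $\omega_{t'}$ with $t'\neq t$. This chain must end in $\omega_K$, which proves \eqref{eq:omega}.

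Since $\omega_t\wedge\omega_{t'}=0$ for $t\neq t'$, Lemma \ref{lem:mi}(i) shows that $\theta^+/\theta$ is abelian.

\smallskip
\emph{Step 2. Let $w=s|L|^{|L|}$ and $r=w^w M(j-1,c+|L|)$. For every homomorphism $H\colon\alg E\to\bL^{|L|}$, fewer than $r$ indices $t\in T'$ satisfy $\omega_t\wedge\ker H\leq\theta$.}

Suppose otherwise. The congruence $\xi=\theta\wedge\ker H$ has index at most $w$, so at most $w^w$ congruences lie above it. Hence there is a set $K$ of $M(j-1,c+|L|)$ such indices on which $\omega_t\vee\xi$ is constant. For any $t\in K$, modularity and \eqref{eq:omega} give
\[
\omega_K\wedge\ker H\leq(\omega_t\vee\xi)\wedge\ker H=(\omega_t\wedge\ker H)\vee\xi\leq\theta.
\]
Embed $\alg E$ into $\bL^{m+|L|}$ by $x\mapsto(x,Hx)$. Together with $\theta$, $K$ and the $\delta_t^+$, this is a configuration of level $j-1$ and excess $c+|L|$. The size of $K$ contradicts the induction hypothesis.

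\smallskip
\emph{Step 3. We apply Lemma \ref{lem:key}.}

Fix $(a,a')\in\theta^+\setminus\theta$. Let $a[t,\ell]$ be the tuple obtained from $a$ by putting $\ell$ in coordinate $t$. Passing to a subset $T''\subseteq T'$ of size at least $|T'|/2^{|L|}$, we may assume that
\[
F=\{\ell\in L\mid a[t,\ell]\in a'/\theta\}
\]
does not depend on $t\in T''$. Let $K\subseteq T''$ have $r$ elements. By Step 2 and Lemma \ref{lem:mi}(ii), for every $H\colon\alg E\to\bL^{|L|}$ there are $t\in K$ and $\ell\in F$ with $H(a[t,\ell])=H(a)$.

It follows that there is some $\ell_K\in F$ such that every $k\in\D(\alg E)$ satisfies $k(a[t,\ell_K])=k(a)$ for at least one $t\in K$. Otherwise we could choose a counterexample $k_\ell$ for each $\ell\in F$ and combine these into one homomorphism $H$. If $\ell_K=\ell$ is constant on the $r$-element subsets of a set $T^*\subseteq T''$ with $|T^*|\geq r$, then the elements $b_t=a[t,\ell]$ with $t\in T^*$ satisfy the hypotheses of Lemma \ref{lem:key}. So $|T^*|$ is computably bounded. By Ramsey's theorem the same holds for $|T''|$, and hence for $|T|$.
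\end{proof}

\subsection{The duality}

In the next proof we separate two coordinates of a critical relation from the others, as Bul\'in and Kompatscher do in their work on primitive positive definitions \cite{BK}.

\begin{proposition}\label{prop:dual}
If $\bL$ has a $k_0$-cube term and bounded factorizations, then $\bL$ is $k$-dualizable for $k=\max\{k_0,\,N(|L|^2)+2\}$.
\end{proposition}

\begin{proof}
We use (D2). Suppose that $\alg A\in\A$ is finite and that $g\colon\D(\alg A)\to L$ is $k$-local but not an evaluation. Choose $n$ minimal such that $g$ agrees with no evaluation on some $\{h_1,\dots,h_n\}$. Then $n>k$ and $g$ is $(n-1)$-local. Put $h'=(h_1,h_2)$ and $h''=(h_3,\dots,h_n)$, and let $g'\in L^2$ and $g''\in L^{n-2}$ be the corresponding tuples of values of $g$.

Let $\alg C\leq\bL^n$ be maximal among the subalgebras which contain the image of $(h',h'')$ and omit $(g',g'')$. It is meet-irreducible, and each of its proper projections contains the corresponding projection of $(g',g'')$. So it is critical, and it has the parallelogram property by Proposition \ref{prop:cube}(iii). Let $\alg C''$ be its projection onto the last $n-2$ coordinates. Then
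\[
y\rel\theta y'\iff (x,y),(x,y')\in C\ \text{ for some }x\in L^2
\]
defines a congruence of $\alg C''$ of index at most $|L|^2$. Moreover, $(x,y)\in C$ and $y\rel\theta y'$ imply $(x,y')\in C$.

Put $N=N(|L|^2)$ and choose $H=(H_1,\dots,H_N)\colon\alg C''\to\bL^N$ with $\ker H\leq\theta$. Locality on $\{h_3,\dots,h_n,H_i\circ h''\}$ gives $g(H_i\circ h'')=H_i(g'')$. Locality on $\{h_1,h_2,H_1\circ h'',\dots,H_N\circ h''\}$ then gives $a\in A$ with $h'(a)=g'$ and $H(h''(a))=H(g'')$. Thus $(g',h''(a))\in C$ and $h''(a)\rel\theta g''$. It follows that $(g',g'')\in C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1)\Rightarrow(3)$: Combine Propositions \ref{prop:cube}(ii), \ref{prop:cont} and \ref{prop:zigzag}.

$(3)\Rightarrow(2)$: Propositions \ref{prop:bounded} and \ref{prop:dual} give this implication together with the bound on $k$. The implication $(2)\Rightarrow(1)$ is trivial.

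$(3)\Rightarrow(4)$: Let $\theta$ be a congruence of finite index $s$ on $\alg A\in\A$. For a finite subalgebra $\alg F\leq\alg A$, consider the maps $A\to L^{N(s)}$ whose restriction to $\alg F$ is a homomorphism with kernel inside $\theta$. They form a closed set, which is non-empty by Proposition \ref{prop:bounded}. Since $\alg A$ is locally finite, compactness gives a map in all of these sets. It is a homomorphism $\alg A\to\bL^{N(s)}$ with kernel inside $\theta$.

$(4)\Rightarrow(3)$: Finite members of $\A$ embed into finite powers of $\bL$. So finite quotients are continuous, and Proposition \ref{prop:zigzag} applies.
\end{proof}

\section{Residually small varieties and strong dualities}\label{sec:rs}

In this section we reduce the zigzag condition to a finite test when $\V$ is residually small, and we show that it then gives a dual equivalence. Afterwards we present the two examples announced in the introduction.

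\subsection{A finite criterion}

Throughout this subsection, $\V$ is residually small. By \cite[Theorem 10.14]{FM}, its congruences satisfy
\begin{equation}\label{eq:C1}
\eta\wedge[\nu,\nu]=[\eta,\nu]\quad\text{whenever }\eta\leq\nu.
\end{equation}
The \emph{centralizer} of a meet-irreducible congruence $\theta$ is the largest $\nu$ with $[\nu,\theta^+]\leq\theta$. Applying \eqref{eq:C1} to the monolith of the quotient by $\theta$ shows that the centralizer satisfies $[\nu,\nu]\leq\theta$.

\begin{lemma}\label{lem:coord}
Let $\alg A\in\A$ and let $X\subseteq\D(\alg A)$ be closed and separate points.
\begin{enumerate}[(i)]
\item If $\theta$ is meet-irreducible and $\theta^+/\theta$ is not abelian, then $\ker x\leq\theta$ for some $x\in X$.
\item If $\nu$ is a congruence and $(a,b)\in\nu\setminus[\nu,\nu]$, then $(xa,xb)\notin[x\nu,x\nu]$ for some $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
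For $U\subseteq X$, let $\eta_U$ be the intersection of the kernels of its members. Any finitely many pairs from $\ker x$ lie in $\eta_U$ for some neighborhood $U$ of $x$. If (i) fails, compactness therefore gives $\eta_1,\dots,\eta_n\nleq\theta$ with meet $0$, contrary to Lemma \ref{lem:mi}(i).

Put $\mu=[\nu,\nu]$. If (ii) fails, then $(a,b)\in\mu\vee\ker x$ for all $x\in X$. Compactness gives $\eta_1,\dots,\eta_n$ with meet $0$ and $(a,b)\in\mu\vee\eta_i$ for all $i$. By modularity, we may replace $\eta_i$ by $\eta_i\wedge\nu$. For $\eta,\eta'\leq\nu$, it follows from \eqref{eq:C1} that $\mu\wedge(\eta\vee\eta')=(\mu\wedge\eta)\vee(\mu\wedge\eta')$. In a modular lattice this implies $(\mu\vee\eta)\wedge(\mu\vee\eta')=\mu\vee(\eta\wedge\eta')$. Hence $(a,b)\in\mu\vee\bigwedge_i\eta_i=\mu$, a contradiction.
\end{proof}

For a congruence $\rho$ of an algebra $\alg B$, we write
\[
\alg B\langle\rho\rangle=\big\{(x,\;y/[\rho,\rho])\mid x\rel\rho y\big\}\leq\alg B\times\alg B/[\rho,\rho].
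\]

\begin{theorem}\label{thm:rs}
Let $\bL$ be a finite algebra in a residually small congruence modular variety. The following conditions are equivalent.
\begin{enumerate}
\item $\bL$ is dualizable.
\item Some alter ego with finitely many relations and partial operations yields a strong duality.
\item $\bL$ has a cube term, and $\alg B\langle\rho\rangle\in\A$ for every subalgebra $\alg B\leq\bL$ and every congruence $\rho$ of $\alg B$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is trivial. Since $\alg B\langle\rho\rangle$ embeds into $\alg G(\rho,\rho)$ by repeating the first coordinate, Theorem \ref{thm:main} gives $(1)\Rightarrow(3)$.

$(3)\Rightarrow(1)$: We verify the zigzag condition. Let $\alpha,\beta$ be congruences of a finite $\alg A\in\A$. It suffices to separate two elements of $\alg G(\alpha,\beta)$ with equal outer entries, whose middle entries are represented by $(a,b)\in(\alpha\wedge\beta)\setminus[\alpha,\beta]$. Let $\theta\geq[\alpha,\beta]$ be maximal with $(a,b)\notin\theta$. Then $\theta$ is meet-irreducible and $\theta^+\leq\theta\vee(\alpha\wedge\beta)$. So the centralizer $\nu$ of $\theta$ contains $\alpha$ and $\beta$, and $(a,b)\in\nu\setminus[\nu,\nu]$. Choose $x\in\D(\alg A)$ as in Lemma \ref{lem:coord}(ii), with image $\alg B$, and put $\rho=x\nu$. The homomorphism
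\[
\alg G(\alpha,\beta)\to\alg B\langle\rho\rangle,\qquad(u,\,v/[\alpha,\beta],\,w)\mapsto(xu,\,xv/[\rho,\rho])
\]
separates the two elements.

$(3)\Rightarrow(2)$: By what we just proved and Theorem \ref{thm:main}, $\bL$ is $k$-dualizable for all large $k$. Let $n_0=|L|^{|L|^2}$ and $k>3n_0$, and let $X\subseteq\D(\alg A)$ be $k$-closed. We show that every meet-irreducible congruence $\theta$ of $\alg A$ of index at most $|L|$ is $n$-controlled, where $n$ only depends on $|L|$. Every member of $\D(\alg A)$ is then $n|L|^2$-controlled. So $X=\D(\alg A)$ if $k\geq n|L|^2$, and (D3) applies.

By Lemma \ref{lem:coord}(i), we may assume that $\theta^+/\theta$ is abelian. Let $\nu\geq\theta^+$ be the centralizer and fix $(a,a')\in\theta^+\setminus\theta$. Let $M$ be the $\nu$-class of $a$ modulo $[\nu,\nu]$, considered as a discrete abelian group with zero $a$. Let $\widehat M$ be its compact group of characters with values in $\mathbb R/\Z$.

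Consider the triples $\tau=(\alg B,\rho,\psi)$, where $\alg B\leq\bL$, $\rho$ is a congruence of $\alg B$, and $\psi\colon\alg A\to\alg B/\rho$ is a homomorphism with $\nu\leq\ker\psi$ which has a lift $x_\tau\colon\alg A\to\alg B$ in $X$. Since $\nu$ has index at most $|L|$, their number is bounded in terms of $|L|$. Let $Y_\tau$ consist of the homomorphisms $y\colon\alg A\to\alg B/[\rho,\rho]$ which lift $\psi$ and satisfy
\[
f\circ(x_\tau,y)\in X\quad\text{for all }f\in\D(\alg B\langle\rho\rangle).
\]
This set is compact, and its members are $n_0$-controlled because $\alg B\langle\rho\rangle\in\A$. Conversely, it contains every $(k-1)$-controlled lift of $\psi$. In particular, it is non-empty and closed under pointwise application of $d$.

The class of $\rho/[\rho,\rho]$ lying over $\psi(a)$ is an abelian group of order at most $|L|$. For a character $\chi$ of this group and $y\in Y_\tau$, the formula
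\[
\chi_y(b)=\chi(yb)-\chi(ya)
\]
defines a character of $M$. The map $y\mapsto\chi_y$ is continuous and sends $d(y,y',y'')$ to $\chi_y-\chi_{y'}+\chi_{y''}$. Its image is thus a compact coset $\gamma_0+\Gamma_0$ in $\widehat M$, where $\gamma_0$ has finite order. The subgroup generated by this coset is $\Z\gamma_0+\Gamma_0$. It is compact, and each of its elements is an integer combination of two members of the coset.

The sum of these subgroups, over all $\tau$ and $\chi$, is a closed subgroup of $\widehat M$. It separates the points of $M$ by Lemma \ref{lem:coord}(ii), because for $x\in X$ the homomorphism $x/[x\nu,x\nu]$ lies in some $Y_\tau$. By Pontryagin duality, this subgroup is all of $\widehat M$.

Choose a character $\gamma$ of $M$ which vanishes on the $\theta$-class of $a$ but not at $a'$. It is an integer combination of boundedly many $\chi_y$. Let $\kappa$ be the intersection of the kernels of the homomorphisms $y$ involved. It is $n$-controlled for a bounded $n$. If $\kappa\nleq\theta$, then Lemma \ref{lem:mi}(ii) gives $b$ with $a\rel\kappa b\rel\theta a'$, and we get $0=\gamma(b)=\gamma(a')$, a contradiction. So $\kappa\leq\theta$.
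\end{proof}

The existence of a cube term is decidable \cite{KZ}, and the rest of condition (3) concerns finitely many algebras with at most $|L|^2$ elements. This gives the first of the following consequences. The second one uses the dualizability results of \cite{KS16}.

\begin{corollary}
There is an algorithm which, given a finite algebra of finite signature in a residually small congruence modular variety, decides whether it is dualizable.
\end{corollary}

\begin{corollary}
Every finite algebra with a cube term which satisfies the split centralizer condition is strongly dualizable. This includes all finite groups with abelian Sylow subgroups and all finite rings in residually small varieties.
\end{corollary}

\subsection{The split centralizer condition is not necessary}

The \emph{split centralizer condition} of \cite{KS16} asks the following of every $\alg B\leq\bL$ and every meet-irreducible congruence $\theta$ of $\alg B$ with $\theta^+/\theta$ abelian and centralizer $\nu$. There must be congruences $\alpha$ and $\beta$ with
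\[
\beta\leq\theta,\qquad\alpha\vee\beta=\nu,\qquad[\alpha,\alpha]\leq\alpha\wedge\beta,\qquad\alg B/(\alpha\wedge\beta)\in\A.
\]
Our counterexample is obtained by enlarging Idziak's non-dualizable algebra.

\begin{proposition}\label{prop:KS}
Let $\bL$ be the group $S_3\times\Z_2$ with the six elements of $S_3\times\{0\}$ as constants. Then $\bL$ generates a residually small variety and is strongly dualizable, but it does not satisfy the split centralizer condition.
\end{proposition}

\begin{proof}
Constants do not affect congruences, and the variety of groups generated by $S_3$ is residually small. Hence so is $\V$, and we can check Theorem \ref{thm:rs}(3). Let $\alg B\leq\bL$ and let $\rho$ correspond to the normal subgroup $N$. If $N$ is abelian, then $\alg B\langle\rho\rangle\leq\alg B^2$. Otherwise, its derived subgroup is $N'=A_3\times\{0\}$, and $B/N'$ is an elementary abelian $2$-group. Consider the maps
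\[
(x,yN')\mapsto x\qquad\text{and}\qquad(x,yN')\mapsto\big(\pi_1(x),\,\chi(y)-\chi(x)\big),
\]
where $\chi\colon B\to\Z_2$ ranges over the group homomorphisms. They are group homomorphisms $\alg B\langle\rho\rangle\to\bL$ which preserve the constants and separate points. Thus $\bL$ is strongly dualizable.

Now let $\alg B=S_3\times\{0\}$ and let $\theta$ correspond to $A_3$, so that $\nu=1$. Suppose that $\alpha$ and $\beta$ are as above. The six constants are distinct in every non-trivial member of $\A$, so $\alpha\wedge\beta=0$. Then $\alpha$ is abelian, which forces $\alpha\leq\theta$. Therefore $\alpha\vee\beta\leq\theta<\nu$, a contradiction.
\end{proof}

\subsection{A dualizable Mal'cev algebra without a strong duality}

Finally, we show that Theorem \ref{thm:rs} needs residual smallness. The first dualizable algebra without a strong duality was a unary algebra found by Hyndman and Willard \cite{HW}. Ours is an expansion of an abelian group. The use of the gaps of the Cantor set is modeled on an example of Stralka \cite{Str}. Let $\iota\colon\Z_2\to\Z_3$ be the map with $\iota(0)=0$ and $\iota(1)=1$.

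\begin{proposition}\label{prop:notstrong}
Let $\bL$ be the group $\Z_2\times\Z_2\times\Z_3$ with the additional operation
\[
f(a,b,w)=\big(0,\,0,\,\iota(a)-\iota(b)\big).
\]
Then $\bL$ is dualizable but not strongly dualizable.
\end{proposition}

\begin{proof}
Every $\alg A\in\A$ is a product $U\times W$ of vector spaces over $\Z_2$ and $\Z_3$, and $f$ amounts to a map $U\to W$. A homomorphism $\alg A\to\bL$ is a triple $(\lambda,\lambda',\mu)\in U^*\times U^*\times W^*$ with $\mu f=\iota\lambda-\iota\lambda'$. We regard it as an edge from $\lambda$ to $\lambda'$ with label $\mu$. Its \emph{boundary} is the formal difference $[\lambda]-[\lambda']$. Edges can be reversed and concatenated, by negating and adding labels, and every vertex has a loop with label $0$.

In $\Z_3$ we have $1+\iota\lambda=(-1)^\lambda$. So if a linear combination of edges has label $\mu$ and boundary $\sum c_\lambda[\lambda]$, then
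\begin{equation}\label{eq:boundary}
\mu f=\sum c_\lambda(-1)^\lambda.
\end{equation}
Since distinct characters are linearly independent, the label determines the boundary.

We show that $\bL$ has bounded factorizations. Let $\alg A$ be finite and let $U_0\times W_0$ be the class of $0$ for a congruence of index at most $s$. The loops $(\lambda,\lambda,0)$ with $\lambda\in U_0^\perp$ separate $U/U_0$. Let $\mu\in W_0^\perp$. Since $\D(\alg A)$ separates points, $\mu$ is the label of a linear combination of edges. The function $\mu f$ is constant on the cosets of $U_0$, so by \eqref{eq:boundary} the boundary is supported on $U_0^\perp$. Its coefficients sum to zero on each connected component, and any two vertices of a component are joined by an edge. Hence some combination of fewer than $s$ edges has the same boundary. The difference $\mu_0$ of the two labels satisfies $\mu_0f=0$, so it labels a loop. Thus $\mu$ is a combination of the labels of at most $s$ edges, and we can take $N(s)=s+s^2$. By Proposition \ref{prop:dual}, $\bL$ is dualizable.

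Now let $C\subseteq[0,1]$ be the Cantor set. Let $p\sim q$ mean that $p=q$ or that $p$ and $q$ are the endpoints of one of the removed intervals. This equivalence relation is closed, and $C/{\sim}\cong[0,1]$ is connected. Let $U$ consist of the continuous maps $C\to\Z_2$, let $W$ consist of the continuous maps $C\to\Z_3$ modulo constants, and define $\alg A$ on $U\times W$ by $f(u)=\iota\circ u$. Writing $\epsilon_p$ for evaluation at $p$, we have homomorphisms $h_{pq}=(\epsilon_p,\epsilon_q,\epsilon_p-\epsilon_q)$ for all $p,q\in C$. The set
\[
X=\{h_{pq}\mid p\sim q\}\cup\{(\lambda,\lambda,0)\mid\lambda\in U^*\}
\]
is closed. It separates points, since every $\sim$-invariant continuous map $C\to\Z_3$ is constant. In particular, $\alg A\in\A$.

Suppose that a homomorphism $(\lambda,\lambda',\mu)$ is $k$-controlled for some $k$. Then $\mu=\sum c_i(\epsilon_{p_i}-\epsilon_{q_i})$ with $p_i\sim q_i$. Since labels determine boundaries,
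\[
[\lambda]-[\lambda']=\sum c_i\big([\epsilon_{p_i}]-[\epsilon_{q_i}]\big).
\]
If $\lambda=\lambda'$, this gives $\mu=0$. Otherwise it gives $(\lambda,\lambda',\mu)=h_{pq}$ for some $p$ and $q$. In this case $p\sim q$, because the coefficients on the right sum to zero on each $\sim$-class. So $X$ is $k$-closed for all $k$. As $h_{01}\notin X$, there is no strong duality by (D3).
\end{proof}

\section{Concluding Remarks and Further Research}\label{sec:concl}

In congruence modular varieties, dualizability is governed by a cube term together with one closure property of finite algebras. In particular, for a finite signature, failure of dualizability always has a finite certificate: either the decidable test for a cube term fails, or some $\alg G(\alpha,\beta)$ lies outside $\A$. In the residually large case we have no bound on the size of such a certificate, so our characterization does not give a decision procedure there.

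\begin{question}
For finite signatures, is it enough to check the zigzag condition on subalgebras of $\bL^n$, for some $n$ computable from $\bL$?
\end{question}

Proposition \ref{prop:notstrong} shows that strong dualizability is a more restrictive property, even among Mal'cev algebras.

\begin{question}
Which commutator condition characterizes strong dualizability in congruence modular varieties?
\end{question}

Lastly, we return to the hemi-primal algebras of \cite[Question 2]{KPT}. They are finitely related, so in a congruence modular variety they have a cube term by a theorem of Barto \cite{Barto}. By Theorem \ref{thm:main}, their quasi-varieties then have a natural duality exactly when the zigzag condition holds.

\begin{question}
Which hemi-primal algebras outside congruence modular varieties are dualizable?
\end{question}

\end{document}
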